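# Optimal Sparse Sketches for the Set Query Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set query sketch takes $Ax$ and a set $S$ of $k$ coordinates and returns $x'$ with $\|x'-x_S\|_2\le\epsilon\|x-x_S\|_2$. Price achieved failure probability $k^{-c}$ with $O(ck/\epsilon^2)$ rows and $O(c)$ non-zero entries per column. We determine the full trade-off between these parameters. For any $M\ge\max(k,2d)$, we achieve failure probability $(d/M)^d$ with $O(M/\epsilon^2)$ rows and $O(d)$ non-zero entries per column. In large dimension, no linear sketch improves the exponent by more than a constant factor. Recovery takes $O(dk)$ time whenever $M\ge d\log^3k$. In particular:

1. With $O(k/\epsilon^2)$ rows and $O(dk)$ recovery time, the failure probability can be as small as $2^{-k/\log^3k}$.
2. Failure probability $\delta$ needs only $O(\log(1/\delta))$-wise independent hashing. This answers a question of Price.

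## 1 Introduction

A linear sketch summarizes $x\in\mathbb R^n$ by $Ax$, where $A$ is a random $m\times n$ matrix. The number of rows is the space used. The *column sparsity*, meaning the largest number of non-zero entries in a column, is the number of counters that change when one coordinate is updated. A third parameter is the failure probability $\delta$, which limits how many queries one matrix can safely serve.

Sparse recovery from such a sketch involves finding the large coordinates and then estimating them. Price [Pri11] isolated the second task as the *set query problem*. Given $S$ of size $k$ and $Ax+\nu$, where $\nu$ is a fixed noise vector, one must find $x'$ supported on $S$ with

$$\|x'-x_S\|_p\le\epsilon\,(\|x-x_S\|_p+\|\nu\|_p).\tag{1}$$

For $p\in\{1,2\}$, his main theorem gives $\delta=k^{-c}$ with $O(ck/\epsilon^p)$ rows, column sparsity $O(c)$ and recovery time $O(ck)$. The factor $c$ comes from repeating the whole sketch. The columns are fully independent, and he asked whether less independence suffices.

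**Main result.** For $1\le p\le2$ and $M\ge\max(k,2d,d\log^3k)$, we achieve (1) with

$$O(M/\epsilon^p)\text{ rows},\qquad\text{column sparsity }O(d),\qquad\text{time }O(dk),\qquad\delta=(d/M)^d.$$

The choice $d=c$, $M=\Theta(ck)$ gives Price's theorem. The choice $M=\Theta(k)$ removes the cost of repetition, as the table shows for $p=2$. Constant factors are omitted.

| | Rows | Column sparsity | Failure probability | Time |
|---|---|---|---|---|
| [Pri11] | $ck/\epsilon^2$ | $c$ | $k^{-c}$ | $ck$ |
| Here, $c\le k^{0.99}$ | $k/\epsilon^2$ | $c$ | $k^{-c}$ | $ck$ |
| Here | $k/\epsilon^2$ | $k/\log^3k$ | $2^{-k/\log^3k}$ | $k^2/\log^3k$ |
| Here | $k/\epsilon^2$ | $k$ | $2^{-k}$ | no bound |

For $p=2$ we can drop the condition $M\ge d\log^3k$, although we then have no efficient recovery algorithm. We also prove a matching lower bound for arbitrary real matrices and arbitrary recovery algorithms. Thus, for small $\epsilon,\delta$ and large $n$, the number of rows needed is $\Theta((k+\log(1/\delta))/\epsilon^2)$. For any budget $m$ above a constant multiple of this, the optimal column sparsity is

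$$\Theta\left(1+\frac{\log(1/\delta)}{\log\big(\epsilon^2m/\log(1/\delta)\big)}\right).\tag{2}$$

**Techniques.** Like [Pri11], we begin by peeling: estimate a coordinate from a cell that it has to itself, subtract it, and continue. We allow peeling to fail badly on $\sqrt M$ unknown coordinates. This weaker goal can be met with very high probability using just two hash tables. A much smaller Count-Sketch [CCF02] then finds and repairs the mistakes, and only this small sketch pays for repetition. For large $d$, we replace peeling by a sequence of repairs.

For the lower bound, we observe that a sparse matrix maps a sparse signal into one of few low-dimensional subspaces. This limits the information that survives Gaussian noise.

**Related work.** To our knowledge, [Pri11] has remained the best set query sketch with constant column sparsity. It is, for example, the final step of the recovery scheme of Nakos and Song [NS19]. Minton and Price [MP14] showed that Count-Sketch itself answers set queries with failure probability $O(k^{-c})$. They use $\Omega(\log k)$ fully random tables, whose width depends on $c$. It is folklore that least squares with a Gaussian matrix needs only $O((k+\log(1/\delta))/\epsilon^2)$ rows, but that matrix is dense.

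Our repair step is a "weak system" of the kind used in [GLPS10, PS12], and in [GNPRS13, LNW18] for sparse recovery with low failure probability. Its thresholding argument follows [PW11].

Backing up a peeling structure with a smaller one is known for exact recovery without noise [BKW24, FLOS24, KPW26]. In that setting, [FLOS24] and [KPW26] also avoid full randomness, and [KPW26] proves a lower bound for peeling-based sketches. Our setting adds noise, which spreads during peeling and gives no sign of which estimates it has spoiled. Our two-table graph is that of cuckoo hashing [PR04].

The lower bound uses the channel capacity method of [PW11] and the hard distribution of [MP14]. The bound $m=\Omega(\epsilon^{-2}\log(1/\delta))$ is already known [MP14, LNW18]. What is new is the dependence on column sparsity.

**Applications.** One sketch with $O(k/\epsilon^2)$ rows can answer nearly exponentially many set queries. Also, for $k\ge\log^2n$, the failure probability of block-sparse recovery in [Pri11] drops from $k^{-\Omega(1)}$ to $n^{-\Omega(1)}$ with the same order of rows.

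## 2 Preliminaries

### 2.1 Notation

Logarithms are base two. We write $x_S$ for $x$ with the coordinates outside $S$ set to zero. Once $S$ is fixed, define

$$\Phi_s(v)=\min_{U\subseteq S,\ |U|\le s}\|v_{S\setminus U}\|_p^p .$$

This is the mass of $v$ on $S$ after discarding $s$ outliers. It is non-increasing in $s$.

A *table* of width $w$ is given by functions $h:[n]\to[w]$ and $\sigma:[n]\to\{\pm1\}$. It is the $w\times n$ matrix with entry $\sigma(i)$ in position $(h(i),i)$ and zeros elsewhere. Its rows are called *cells*. Different tables are always independent, and widths are rounded up to powers of two.

As in [Pri11], recovery time assumes unit-cost arithmetic and constant-time access to each non-zero entry of a column.

### 2.2 Limited Independence

A table is *$j$-independent* if $h$ and $\sigma$ are independent of each other, and each is uniform and $j$-wise independent. Using random polynomials, it can be stored in $O(j)$ words of $O(\log(n+w))$ bits. Generating a column from this compressed form takes $O(j)$ field operations.

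We need two facts, both proved in Appendix A. The first is a standard moment bound in the style of [SSS95].

**Lemma 2.1.** *Let $X_a\in[0,B]$ be finitely many random variables. Suppose $\mathbb E\prod_{a\in I}X_a\le\prod_{a\in I}\mu_a$ whenever $|I|\le\ell$. Then for $\alpha\ge1$,*

$$\Pr\Big[\sum_aX_a>\alpha\Big(\sum_a\mu_a+\ell B\Big)\Big]\le\alpha^{-\ell}.$$

**Lemma 2.2.** *Let $V=Az+\nu$, where $z,\nu$ are fixed and $A$ consists of tables of width $w$. Suppose that, on the support of $z$, each $h$ is $j$-wise independent and each $\sigma$ is $2j$-wise independent. For $1\le p\le2$ and any set $Q$ of at most $j$ cells,*

$$\mathbb E\prod_{q\in Q}|V_q|^p\le\prod_{q\in Q}\beta_q,\qquad\text{where }\beta_q=|\nu_q|^p+\|z\|_p^p/w.$$

## 3 Set-Query Algorithm

**Theorem 3.1.** *Let $1\le p\le2$ and $0<\epsilon\le1$. Let $k,d\ge1$ be integers, let $M\ge\max(k,2d)$, and put $L=d\log(M/d)$.*

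*If $M\ge d\log^3k$, there is a random binary matrix $A$ with $O(M/\epsilon^p)$ rows and column sparsity $O(d)$, and an $O(dk)$-time algorithm, with the following property. For every $x$, $\nu$ and $S$ with $|S|\le k$, the algorithm maps $(Ax+\nu,S)$ to a vector $x'$ supported on $S$ that satisfies (1) with probability at least*

$$1-(d/M)^d=1-2^{-L}.$$

*The matrix uses $O(L)$-wise independent hash functions and can be stored in $O(L\log 2L)$ words.*

*For $p=2$, everything except the time bound also holds when $M<d\log^3k$.*

The last statement is proved in Appendix B. We start with three simplifications.

First, it suffices to use entries in $\{0,\pm1\}$. As in [Pri11], we can store the positive and negative parts of a row separately. This at most doubles the number of rows and the norm of the noise.

Second, round $d$ up to a power of two. Multiply the original ratio $M/d$ by a large constant, round it up to a power of two $K$, and reset $M=Kd$. This increases $d$, $M$ and $L$ by at most constant factors. We may therefore assume that $K$ exceeds any required constant, that $M\ge16k$, and that $L=d\log K$ is an integer. Since $K^d\ge Kd$, we have $2^L\ge M$.

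Third, put $\gamma=\epsilon^p/1500$ and fix any positive $\Lambda\ge\|x-x_S\|_p^p+\|\nu\|_p^p$. We will show that, with the stated probability,

$$\Phi_0(x-x')\le\epsilon^p\Lambda.$$

The algorithm does not use $\Lambda$. Letting $\Lambda$ decrease to its lower bound therefore gives (1).

### 3.1 Intuition

Suppose each coordinate is hashed to two cells. With probability polynomially small in the table width, a large coordinate outside $S$ lands in both cells of some $i\in S$. The estimate of $x_i$ is then wrong, and these cells cannot reveal it. Thus two tables cannot make every estimate reliable.

However, one such accident damages few estimates, and many accidents rarely occur together. We will show that, except with probability $2^{-L}$, the error is small outside $\sqrt M$ coordinates. What remains is a sparse recovery problem with sparsity $\sqrt M$ and only $k$ candidate positions. Tables of width about $M^{3/4}/\epsilon^p$ suffice for it, so we can afford many of them.

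When $L$ is too large for this plan, $d$ is at least a power of $M$. We can then afford $\log M$ rounds, each of which halves the number of outliers.

### 3.2 Algorithm

The matrix $A$ stacks the tables of all the calls below. Each call has its own tables, and $y$ denotes its part of $Ax+\nu$.

> **Peel.** Use two $8L$-independent tables of width $2^{21}M/\gamma$.
> While some cell $q$ contains exactly one element $i\in S$ that has not been estimated, set $x'_i\gets A_{qi}y_q$ and subtract the sketch of $x'_ie_i$ from $y$.
>
> **Repair$(s,\ell,r,\lambda,\eta)$.** Use $r$ tables, each $2\ell$-independent and of width $2^{19}\lambda s/\eta$.
> 1. Subtract the sketch of $x'$ from $y$.
> 2. For $i\in S$, each table gives a *reading* $\sigma(i)y_{h(i)}$. Let $\hat v_i$ be the lower median of the $r$ readings.
> 3. Let $T$ contain the $\min(4s,|S|)$ elements of $S$ with the largest $|\hat v_i|$. Set $x'\gets x'+\hat v_T$.
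>
> **SetQuery.** Start with $x'=0$.
>
> *Case 1: $L\le M^{1/8}$.* Run Peel, then Repair$(\lfloor\sqrt M\rfloor,\,1,\,72d,\,M^{1/4},\,\gamma)$.
>
> *Case 2: $L>M^{1/8}$.* Let $s_0$ be the least power of two with $s_0\ge k$. For $s=s_0,s_0/2,\dots,1$, put $\bar s=\max(s,d)$ and $\lambda_s=(M/\bar s)^{1/3}$, and run
> $$\text{Repair}\big(s,\ \min(\lceil s/2\rceil,L),\ 120\bar s/s,\ \lambda_s,\ \gamma/\lambda_s\big).$$

In Case 2 there are at most $\log k+2\le\log M$ rounds. Also $\bar s\le M/8$, so $\lambda_s\ge2$. We have

$$\sum_{s\ge d}\frac1{\lambda_s}\le3,\qquad\text{and}\qquad\sum_{s<d}\frac1{\lambda_s}\le\frac{\log k+2}{K^{1/3}}\le2\quad\text{if }K\ge\log^3k.\tag{3}$$

The first bound is a geometric series.

**Lemma 3.2.** *If $K\ge\log^3k$, SetQuery meets the bounds of Theorem 3.1 on rows, sparsity, time, independence and storage.*

*Proof.* Peel takes $O(k)$ time, using adjacency lists for the occupied cells and a queue of cells with one remaining element. Repair takes $O(rk)$ time with linear-time selection. Every table is $O(L)$-independent.

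Case 1 has $O(d)$ tables and takes $O(L)$ words. It has $O((M+dM^{3/4})/\gamma)=O(M/\gamma)$ rows, because $d\le L\le M^{1/8}$.

In Case 2, round $s$ has $O(\bar s\lambda_s^2/\gamma)=O(M/(\lambda_s\gamma))$ rows. These sum to $O(M/\gamma)$ by (3). The number of tables is $O(d+\log M)$, which is $O(d)$ since $d\ge M^{1/8}/\log M$. Each round takes $O(r\ell)=O(L)$ words, and there are at most $\log M\le8\log L$ rounds. ∎

### 3.3 Total error in terms of cell noise and component size

Sections 3.3–3.5 analyze Peel. Let $w$ be the width of its tables and let $V=A(x-x_S)+\nu$. Form a bipartite multigraph on the cells, in which each $i\in S$ is an edge between its two cells. We ignore isolated vertices.

**Lemma 3.3.** *Suppose a component is a tree with edge set $I$ and cell set $Q$, and let $t=|I|$. Then*

$$\sum_{i\in I}|x'_i-x_i|^p\le4^t\sum_{q\in Q}|V_q|^p.$$

*Proof.* A tree is peeled completely. We maintain the following invariant. Each cell $q$ not yet used for an estimate holds the contributions of its remaining edges, plus a signed sum of the $V_{q'}$ over a set $D_q\subseteq Q$. Moreover, these sets are disjoint.

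Initially $D_q=\{q\}$. When $i$ is estimated from $q$, its error is a signed sum over $D_q$. The subtraction merges $D_q$ into the set of the other endpoint of $i$, which preserves the invariant.

Hence $|x'_i-x_i|^p\le(t+1)^{p-1}\sum_{q\in Q}|V_q|^p$. Sum over $i$ and use $t(t+1)\le4^t$. ∎

### 3.4 Bound on component size

Let $t_0=\lceil(\log M)/20\rceil$. For $t\le t_0$, let $\ell_t=\lceil3L/t\rceil$. Then $\ell_t\le3L$ and $3L\le t\ell_t\le4L$. We will apply Lemma 2.1 with $\ell=\ell_t$ and $\alpha=2^t$, so each application fails with probability at most $2^{-3L}$.

**Lemma 3.4.** *Except with probability $O(M2^{-3L})$, every component has fewer than $L$ edges, and all but $O(2^{t_0}L)$ components are trees with fewer than $t_0$ edges.*

*Proof.* Fix $I\subseteq S$ of size $t\le L$. If its edges form a connected graph, there is a tree with vertex set $I$ in which adjacent elements collide in one of the two tables. By Cayley's formula, this has probability at most $t^{t-2}(2/w)^{t-1}$. The sum of these bounds over all $I$ is at most

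$$\binom kt t^{t-2}(2/w)^{t-1}\le ek\,(2ek/w)^{t-1}\le M2^{-20(t-1)}.\tag{4}$$

A component with at least $t$ edges contains a connected set of exactly $t$ edges. Taking $t=L$ proves the first claim.

Next, select one connected set of $t_0$ edges from each component that has at least $t_0$ edges. Let $X_I$ indicate that $I$ is selected. A product of at most $\ell_{t_0}$ distinct indicators vanishes unless the sets are disjoint. For disjoint sets, the events that they are connected are independent, since they involve at most $4L$ elements. Thus Lemma 2.1 applies with $B=1$, and (4) gives $\sum_I\mu_I\le2^{20}$. It bounds the number of these components by $O(2^{t_0}L)$.

Finally, select one cycle from each smaller component that has a cycle. A given set of $t$ edges forms a cycle with probability at most $t!\,w^{-t}$. Indeed, its elements must admit a cyclic order in which consecutive elements collide alternately in the first and second table. These bounds sum to at most $(k/w)^t\le1$. The same use of Lemma 2.1 leaves at most $2^t(1+3L)$ selected cycles of length $t$. Sum over $t<t_0$. ∎

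### 3.5 Bound on peeling error

**Lemma 3.5.** *If $L\le M^{1/8}$, then with probability at least $1-2^{-L-1}$ the output of Peel satisfies*

$$\Phi_{\lfloor\sqrt M\rfloor}(x-x')\le\gamma\Lambda.$$

*Proof.* Put $B=\gamma\Lambda/(6L8^{t_0})$ and $\rho=4k/w\le\gamma/64$. Fix $t<t_0$.

A *placed tree* $a$ of size $t$ is a set of $t$ elements of $S$, together with prescribed hash values that make their edges a tree. At most $(4kw)^t$ placed trees contain a given cell. To see this, root the tree at that cell. There are at most $4^t$ ordered rooted shapes, $k^t$ labelings of the edges, and $w^t$ labelings of the other vertices.

Let $N_a=\sum_{q\in a}|V_q|^p$, where the sum is over the cells of $a$. Set $X_a=\min(B,N_a)$ if $a$ occurs as a component, and $X_a=0$ otherwise.

Consider a product of at most $\ell_t$ distinct variables $X_a$. It vanishes unless the trees have disjoint edges and disjoint cells. In that case, each tree receives its prescribed hash values with probability $w^{-2t}$, independently. Condition on these values, which involve at most $4L$ elements of $S$. The hash functions remain $4L$-wise independent outside $S$. Expanding $\prod_aN_a$ gives products over distinct cells, to which Lemma 2.2 applies with $z=x-x_S$.

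The hypothesis of Lemma 2.1 therefore holds with $\mu_a=w^{-2t}\sum_{q\in a}\beta_q$. Over the two tables $\sum_q\beta_q\le2\Lambda$, so

$$\sum_a\mu_a\le w^{-2t}(4kw)^t\cdot2\Lambda=2\Lambda\rho^t.$$

Apply Lemma 2.1 for every $t<t_0$. Except with probability $t_02^{-3L}$,

$$\sum_{1\le t<t_0}4^t\sum_{a\text{ of size }t}X_a\le\sum_{1\le t<t_0}8^t(2\Lambda\rho^t+3LB)\le32\rho\Lambda+3LB8^{t_0}\le\gamma\Lambda.\tag{5}$$

Assume (5) and the conclusion of Lemma 3.4. Since $2^L\ge M$ and $M$ is large, they fail with total probability $O(M2^{-3L})\le2^{-L-1}$.

Discard the exceptional components of Lemma 3.4. Also discard the remaining trees with $N_a>B$. By (5), there are at most $\gamma\Lambda/B=6L8^{t_0}$ of these. Each component has fewer than $L$ edges, so the number of discarded coordinates is

$$O(L^28^{t_0})=O(M^{1/4+3/20})\le\lfloor\sqrt M\rfloor.$$

Every other component has $X_a=N_a$. By Lemma 3.3 and (5), their total error is at most $\gamma\Lambda$. ∎

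### 3.6 Bound on repair error

**Lemma 3.6.** *Let $1\le\ell\le b\le s$ be integers, and let $\lambda\ge1$ and $0<\eta\le1$. Fix $x'$ supported on $S$, and suppose $v=x-x'$ satisfies $\Phi_s(v)\le\Lambda$. Let $v'$ be the residual after Repair$(s,\ell,r,\lambda,\eta)$. Except with probability $(ek/b)^\ell\lambda^{-r\ell/6}$,*

$$\Phi_{b-1}(v')\le\Phi_s(v)+12\eta\Lambda.$$

*Proof.* Let $U$ attain $\Phi_s(v)$. Define $\tau$ by $\tau^p=\eta\Lambda/s$, and put $\theta=2^{-18}/\lambda$. A table *misreads* $i$ if its reading differs from $v_i$ by more than $\tau$. Call $i\in S$ *bad* if $|\hat v_i-v_i|>\tau$. At least $r/2$ tables misread each bad element.

*One table.* Fix $J\subseteq S$ with $|J|\le\ell$. We claim that

$$\Pr[\text{the table misreads every element of }J]\le4^\ell\theta^{|J|/3}.\tag{6}$$

Call $i\in J$ *alone* if its cell contains no other element of $U\cup J$. Call it *covered* if its cell contains an element of $U\setminus J$ or a smaller element of $J$. An element of neither kind shares its cell with a covered element, and each cell has at most one such element. Hence at least a third of $J$ is covered, or at least a third is alone.

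Fix $J'\subseteq J$. If all of $J'$ is covered, choose for each of its elements a partner that covers it. The resulting constraints form a forest on at most $2\ell$ elements. So this event has probability at most $((s+\ell)/w)^{|J'|}\le\theta^{|J'|}$.

Now suppose all of $J'$ is alone and misread. Let $z$ be $v$ with $U\cup J$ zeroed out, and let $V=Az+\nu$ on this table. The cells $h(i)$ for $i\in J'$ are distinct, and each has $|V_{h(i)}|>\tau$. Condition on these cells, apply Lemma 2.2 and Markov's inequality, and sum over the choices of cells. Since $\sum_q\beta_q\le\Phi_s(v)+\Lambda\le2\Lambda$, the probability is at most

$$\Big(\frac{\sum_q\beta_q}{w\tau^p}\Big)^{|J'|}\le\Big(\frac{2s}{w\eta}\Big)^{|J'|}\le\theta^{|J'|}.$$

A union bound over the two alternatives and all $J'$ with $|J'|\ge|J|/3$ proves (6).

*All tables.* Suppose every element of a fixed $\ell$-element set is bad. Then the tables misread subsets $J_1,\dots,J_r$ of it with $\sum_j|J_j|\ge r\ell/2$. There are at most $2^{r\ell}$ choices of these subsets. By (6), the probability is at most

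$$2^{r\ell}4^{r\ell}\theta^{r\ell/6}=\lambda^{-r\ell/6}.$$

If $b$ elements are bad, then $\binom b\ell$ such sets consist of bad elements. By Markov's inequality, this has probability at most

$$\binom k\ell\binom b\ell^{-1}\lambda^{-r\ell/6}\le(ek/b)^\ell\lambda^{-r\ell/6}.$$

*Thresholding.* Assume that fewer than $b$ elements are bad, and let $G$ be the rest of $S$. Put $W=(G\cap U)\setminus T$. Then

$$\Phi_{b-1}(v')\le\|v'_G\|_p^p\le4s\tau^p+\|v_{S\setminus(T\cup U)}\|_p^p+\|v_W\|_p^p.\tag{7}$$

If $W$ is empty, we are done. Otherwise $|T|=4s$, so $(T\cap G)\setminus U$ has at least $2s$ elements. Let $a=\max_{i\in W}|v_i|$. Each $j\in(T\cap G)\setminus U$ was preferred to every element of $W$. Hence $a\le|v_j|+2\tau$, and so $a^p\le2|v_j|^p+8\tau^p$. Summing over $2s$ such elements and halving gives

$$\|v_W\|_p^p\le sa^p\le\|v_{T\setminus U}\|_p^p+8s\tau^p.$$

Thus (7) is at most $\|v_{S\setminus U}\|_p^p+12s\tau^p=\Phi_s(v)+12\eta\Lambda$. ∎

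### 3.7 Wrapping it up

*Proof of Theorem 3.1 when $K\ge\log^3k$.* Lemma 3.2 bounds the costs. Each call to Repair uses fresh tables, so Lemma 3.6 applies after conditioning on the earlier calls.

In Case 1, combine Lemma 3.5 with Lemma 3.6 for $b=1$. The repair fails with probability at most $ekM^{-3d}\le M^{-2d}\le2^{-2L}$. So with probability at least $1-2^{-L}$ we have $\Phi_0(x-x')\le13\gamma\Lambda$.

In Case 2, initially $\Phi_{s_0}(x)=0$. In round $s$ take $b=\lceil s/2\rceil$. A successful round turns a bound on $\Phi_s$ into a bound on $\Phi_{\lfloor s/2\rfloor}$ that is larger by $12\gamma\Lambda/\lambda_s$. By (3), the bound never exceeds $60\gamma\Lambda\le\Lambda$. The hypothesis of Lemma 3.6 therefore holds throughout, and we finish with $\Phi_0(x-x')\le60\gamma\Lambda$.

It remains to bound the probability that round $s$ fails. Since $\lambda_s\ge2$,

$$ek/b\le M/s=\lambda_s^3\,\bar s/s\le\lambda_s^{4\bar s/s}.$$

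As $r/6=20\bar s/s$, the failure probability is at most $\lambda_s^{-16\ell\bar s/s}$. If $\ell=L$, this is at most $2^{-16L}$. Otherwise $\ell\ge s/2$, and it is at most

$$(M/\bar s)^{-8\bar s/3}\le(M/d)^{-8d/3}\le2^{-2L}.$$

Here we used that $u\log(M/u)$ is increasing for $u\le M/8$. The total over all rounds is at most $2^{-2L}\log M\le2^{-L-1}$. ∎

## 4 Lower Bound

**Theorem 4.1.** *There is a constant $\delta_0>0$ such that the following holds. Let $\epsilon\le1/64$, $0<\delta\le\delta_0$ and $n\ge\max(k,1/\delta)/\epsilon^2$. Suppose a random real $m\times n$ matrix of column sparsity at most $d$, with some recovery algorithm, achieves (1) for $p=2$ and $\nu=0$ with probability at least $1-\delta$, for each $x$ and each $S$ of size $k$. Then*

$$\log(1/\delta)=O\big(d\log(1+\epsilon^2m/d)\big)\qquad\text{and}\qquad m=\Omega(k/\epsilon^2).$$

*Proof.* Let $t=\lfloor1/(4000\epsilon^2)\rfloor=\Theta(\epsilon^{-2})$. Each of our two input distributions uses an initial segment of the coordinates, and we restrict $A$ to those columns. Let $P=A^+A$ be the orthogonal projection onto the row space. Observing $Ax$ is equivalent to observing $Px$, and $\operatorname{tr}P\le m$.

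*The first bound.* Let $N=\lfloor1/(4\delta)\rfloor$, and take $t$ blocks of $N$ coordinates. Independently in each block, let $\xi$ have one non-zero entry, with uniform position and uniform value $\pm1$. Let $x=\xi+g$, where $g$ has independent Gaussian entries of variance $1/N$.

We first show that the sketch carries much information about $\xi$. Fix a block. For each of its coordinates $i$, query a fixed $k$-element set containing $i$. Consider three events:

- All $N$ queries succeed. This fails with probability at most $1/4$.
- $\|g\|_2^2\le16t$. This fails with probability at most $1/16$.
- $|g_i|\le1/4$ throughout the block. This fails with probability at most $2Ne^{-N/32}$.

For small $\delta_0$, all three hold with probability at least $1/2$. Each estimate is then within $5\epsilon\sqrt t+1/4<1/2$ of $\xi_i$, so rounding recovers the block. The blocks are independent, so Fano's inequality gives

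$$I(\xi;Px)\ge t\big(\tfrac12\log(2N)-1\big)=\Omega(t\log(1/\delta)).\tag{8}$$

Here information is conditioned on the randomness of the scheme.

For an upper bound, fix $A$ and let $D=\min(dt,m)$. Let $R$ be a set of $D$ rows, determined by $\xi$, that contains the support of $A\xi$. Given $R$, the vector $P\xi=A^+(A\xi)$ lies in a known subspace of the row space, of dimension at most $D$. The noise $Pg$ is isotropic in the row space, so the part of $Px$ orthogonal to this subspace carries no information.

Since $\mathbb E\,\xi\xi^{\mathsf T}=I/N$, we have $\mathbb E\|P\xi\|_2^2\le m/N$. The capacity formula for the Gaussian channel and Jensen's inequality give

$$I(\xi;Px\mid R)\le\frac D2\log\Big(1+\frac{N\,\mathbb E\|P\xi\|_2^2}{D}\Big)\le\frac D2\log\Big(1+\frac mD\Big).$$

Also $H(R)\le\log\binom mD\le D\log(em/D)$. The function $u\log(1+m/u)$ is increasing, so

$$I(\xi;Px)\le H(R)+I(\xi;Px\mid R)=O\Big(dt\log\Big(1+\frac m{dt}\Big)\Big).$$

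Comparing with (8) proves the first bound.

*The second bound.* Suppose $m\le tk/8$. Let $x$ be standard Gaussian on $t$ blocks of $k$ coordinates, and let $S$ be a uniformly random block. With probability at least $1/2$, the principal submatrix $P_{SS}$ has trace at most $k/4$.

Given $A$, $S$ and $Ax$, the vector $x_S$ is Gaussian with covariance $I-P_{SS}$. Under the trace bound, its variance is at least $1/2$ in at least $k/2$ orthonormal directions. In each of them, any estimate is within $1/10$ of the truth with probability less than $1/8$. By Markov's inequality, with probability at least $3/4$ the error exceeds $1/10$ in at least half of these directions.

Thus $\|x'-x_S\|_2^2\ge k/400$ with probability at least $3/8$. But with probability at least $7/8$ we have $\epsilon^2\|x\|_2^2\le8\epsilon^2tk\le k/500$. So the scheme fails with probability at least $1/4$, a contradiction. ∎

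**Corollary 4.2.** *For $p=2$ and $\epsilon,\delta,n$ as above, put $L=\log(1/\delta)$. The optimal number of rows is $\Theta((k+L)/\epsilon^2)$. There is a constant $C$ such that, for any budget of $m\ge C(k+L)/\epsilon^2$ rows, the optimal column sparsity is (2).*

*Proof.* Theorem 4.1 gives $k+L=O(\epsilon^2m)$. Now put $\kappa=\epsilon^2m/L$ and $u=L/d$. The same theorem gives

$$u=O(\log(1+\kappa u))\le O(\log(1+\kappa)+\log(1+u)).$$

For $\kappa\ge2$ this forces $u=O(\log\kappa)$. Together with $d\ge1$, this is the lower bound in (2).

Conversely, let $M$ be a small enough constant multiple of $\epsilon^2m$ that Theorem 3.1 uses at most $m$ rows. For large $C$ we have $M\ge\max(k,4L)$ and $\log(M/L)=\Theta(\log\kappa)$. Take $d=\lceil L/\log(M/L)\rceil\le L$. Then $(d/M)^d\le(L/M)^d\le\delta$. ∎

## 5 Applications

### 5.1 Many queries from one sketch

**Corollary 5.1.** *Let $k\ge2$, and fix at most $2^{k/\log^3k}$ instances $(x,S,\nu)$ with $|S|\le k$. With probability at least $1-2^{-k/\log^3k}$, one matrix with $O(k/\epsilon^p)$ rows achieves (1) on all of them.*

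*Proof.* Apply Theorem 3.1 with $d=\lceil2k/\log^3k\rceil$ and $M$ a large constant multiple of $k$. Each instance fails with probability at most $2^{-d}$. Take a union bound. ∎

In particular, $S$ may be chosen from a fixed family of this size after the sketch has been seen.

### 5.2 Block-sparse vectors

Partition $[n]$ into blocks of length $b$. Let $\mathrm{Err}(x)$ be the $\ell_2$ distance from $x$ to the nearest vector supported on $k/b$ blocks. Lemma 4.3 of [Pri11] gives a sketch with $O(\frac{k}{\epsilon^5b}\log n)$ rows that, with probability $1-n^{-\Omega(1)}$, finds a union $S$ of $k/b$ blocks with $\|x-x_S\|_2\le(1+\epsilon)\mathrm{Err}(x)$.

**Corollary 5.2.** *If $k\ge\max(2,\log^2n)$, then $O(\frac k{\epsilon^2}+\frac k{\epsilon^5b}\log n)$ rows suffice to find $x'$ supported on $k/b$ blocks with $\|x'-x\|_2\le(1+\epsilon)\mathrm{Err}(x)$, with probability $1-n^{-\Omega(1)}$.*

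*Proof.* Find $S$ with accuracy $\epsilon/3$. Apply an independent copy of Theorem 3.1 with accuracy $\epsilon/3$, with $d=\lceil2\log n/\log k\rceil=O(\sqrt k)$, and with $M$ a large constant multiple of $k$. Then $M/d\ge\max(2,\sqrt k,\log^3k)$, so this step fails with probability at most $k^{-d/2}\le1/n$. The total error is at most $(1+\epsilon/3)^2\mathrm{Err}(x)\le(1+\epsilon)\mathrm{Err}(x)$. ∎

## 6 Conclusion and Future Work

For $\ell_2$ set query in large dimension, the trade-off between rows, column sparsity and failure probability is now known up to constant factors. Two gaps remain.

First, when $M<d\log^3k$, we attain the optimal parameters only with an inefficient recovery algorithm. Is $O(dk)$ time possible there too?

Second, our lower bound assumes $n\ge1/(\epsilon^2\delta)$. It therefore settles the bounds that are independent of $n$, such as those of [Pri11] and of this paper. Sparser matrices may exist when $n$ is much smaller than $1/\delta$.

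## A Limited Independence

*Proof of Lemma 2.1.* Expand $(\sum_aX_a)^\ell$ over sequences of $\ell$ indices. Bound each repeated occurrence of an index by $B$, and apply the hypothesis to the first occurrences. At each position of the sequence, the new indices have total weight at most $\sum_a\mu_a$, and the repeated ones have total weight at most $\ell B$. Hence $\mathbb E(\sum_aX_a)^\ell\le(\sum_a\mu_a+\ell B)^\ell$. Apply Markov's inequality. ∎

*Proof of Lemma 2.2.* Fix the hash functions, and write $i\in q$ if $i$ is hashed to cell $q$. The polynomial $\prod_{q\in Q}V_q^2$ has degree at most $2j$ in the signs. Its expectation is therefore the same as for fully independent signs. Distinct cells use distinct signs, so Jensen's inequality and $p\le2$ give

$$\mathbb E_\sigma\prod_{q\in Q}|V_q|^p\le\prod_{q\in Q}\Big(\nu_q^2+\sum_{i\in q}z_i^2\Big)^{p/2}\le\prod_{q\in Q}\Big(|\nu_q|^p+\sum_{i\in q}|z_i|^p\Big).$$

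Expand the last product and average over the hash functions. A term that sends one index to two cells of the same table is zero. In every other term, the at most $j$ hashing constraints hold independently, each with probability $1/w$. The result is at most $\prod_q\beta_q$. ∎

## B Set Query with Dense Columns

Let $p=2$ and $K<\log^3k$. All norms in this appendix are Euclidean. The analysis of Case 1 did not use $K\ge\log^3k$, so assume Case 2.

Run only the rounds with $s>d$. These need only the first bound in (3). By the arguments of Lemma 3.2 and Section 3.7, they meet the stated costs. With probability at least $1-2^{-L-1}$, they leave a residual $v$ with $\Phi_d(v)\le\eta\Lambda$, where $\eta=60\gamma=\epsilon^2/25$. If there are no such rounds, then $k\le d$ and $\Phi_d(v)=0$.

We finish with a median-of-means tournament, an idea of Lugosi and Mendelson [LM20]. The analysis uses the ghost-sample argument of Vapnik and Chervonenkis. It also uses Warren's bound in the form given in [GJ95]: if $N\ge j$, then $N$ real polynomials of degree at most $2$ in $j$ variables take at most $(16eN/j)^j$ sign patterns in $\{-,0,+\}^N$.

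**Lemma B.1.** *Fix $v$ that agrees with $x$ outside $S$ and has $\Phi_d(v)\le\eta\Lambda$. Take $r=20d$ tables $A_j$, each $4$-independent and of width $w\ge24K/\eta$. From the vectors $y_j=A_jv+\nu_j$ one can determine $g$ supported on $S$ such that $\|g-v_S\|\le5\sqrt{\eta\Lambda}$ with probability at least $1-K^{-2d}$.*

Adding $g$ to $x'$ completes the proof of Theorem 3.1. The extra cost is $O(M/\epsilon^2)$ rows, $O(d)$ entries per column and $O(d)$ words.

*Proof.* Let $\mathcal F$ be the set of $d$-sparse vectors supported on $S$. Write $v=f+z$, where $f\in\mathcal F$ and $\|z_S\|^2\le\eta\Lambda$. Then $\|z\|^2+\|\nu\|^2\le2\Lambda$. Put $R=4\sqrt{\eta\Lambda}$. Call $u$ *admissible* if it is $2d$-sparse, supported on $S$, and has $\|u\|\ge R$. Define

$$Q_j(u)=\|y_j-A_j(f+u)\|^2-\|y_j-A_jf\|^2=\langle A_ju,A_j(u-2z)\rangle-2\langle A_ju,\nu_j\rangle.$$

*One vector.* For any $u,u'$,

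$$\langle A_ju,A_ju'\rangle-\langle u,u'\rangle=\sum_{i<l}\sigma(i)\sigma(l)\,\mathbf 1[h(i)=h(l)]\,(u_iu'_l+u_lu'_i).$$

This has mean zero and variance at most $2\|u\|^2\|u'\|^2/w$. It is uncorrelated with $\langle A_ju,\nu_j\rangle$, which has mean zero and variance $\|u\|^2\|\nu_j\|^2/w$. For admissible $u$, it follows that

$$\mathbb E\,Q_j(u)=\|u\|^2-2\langle u,z_S\rangle\ge\frac{\|u\|^2}2,\qquad\operatorname{Var}Q_j(u)\le\frac{\|u\|^2(4\|u\|^2+32\Lambda)}w\le\frac{6\|u\|^4}{\eta w}.$$

By Chebyshev's inequality, $\Pr[Q_j(u)\le0]\le1/K$.

*All vectors.* Let $\mathcal B$ be the event that some admissible $u$ has $Q_j(u)\le0$ for at least $r/2$ tables. For the analysis, group each real table $A_j$ with $K$ independent ghost copies that use the same $\nu_j$. Let $Z(u)$ be the set of tables, real or ghost, whose polynomial is non-positive at $u$.

Given real tables for which $\mathcal B$ holds, fix a witness $u$. The expected number of ghosts in $Z(u)$ is at most $r$. So with probability at least $1/2$, we have $|Z(u)|\le3r$ while $Z(u)$ contains at least $r/2$ real tables.

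We can generate the same distribution by drawing all the tables first, and then choosing the real table of each group uniformly and independently. The admissible vectors lie in at most $\binom M{2d}$ coordinate subspaces of dimension at most $2d$. There are at most $40Kd$ tables. By Warren's bound, the number of distinct sets $Z(u)$ is at most

$$(eK/2)^{2d}(320eK)^{2d}\le(1200K^2)^{2d}.$$

For a fixed set of at most $3r$ tables, the number of real tables in it is a sum of independent indicators with mean $\mu\le3r/K$. It reaches $r/2$ with probability at most $\mu^{r/2}/(r/2)!\le(17/K)^{r/2}$. Since $K$ is large,

$$\Pr[\mathcal B]\le2\,(1200K^2)^{2d}\,(17/K)^{10d}\le K^{-2d}.$$

*Recovery.* For $g,g'\in\mathcal F$, say that $g$ *beats* $g'$ if $\|y_j-A_jg\|<\|y_j-A_jg'\|$ for more than half of the $r$ tables. Define

$$\operatorname{rad}(g)=\sup\{\|g-g'\|:\ g'\in\mathcal F,\ g\text{ does not beat }g'\}.$$

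Two vectors cannot beat each other, so $\|g-g'\|\le\max(\operatorname{rad}(g),\operatorname{rad}(g'))$ for all $g,g'\in\mathcal F$. If $\inf\operatorname{rad}$ is finite, a minimizing sequence is therefore bounded, and we output a limit point $g$ of one. Otherwise we output $0$.

Outside $\mathcal B$, the vector $f$ beats every member of $\mathcal F$ at distance at least $R$ from it. So $\operatorname{rad}(f)\le R$, and hence $\|g-f\|\le R$. Finally,

$$\|g-v_S\|\le R+\|z_S\|\le5\sqrt{\eta\Lambda}.\qquad∎$$
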